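# A short proof of the Naito–Senba criteria for infinite-time blow-up in the Keller–Segel system

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dimensions $N\ge 10$, Naito and Senba found sharp criteria for infinite-time blow-up and for boundedness of radial solutions of the parabolic–elliptic Keller–Segel system that start below the singular steady state. We prove their theorem using only the weak maximum principle, three explicit barriers and one pointwise inequality. The cases $N=10$ and $N\ge 11$ are treated together. The proof needs no regular steady states, ODE asymptotics, convergence theorem or parabolic regularity estimate.

## 1. Introduction

We consider radial solutions of

$$
u_t=\nabla\cdot(\nabla u-u\nabla v),\qquad 0=\Delta v+u,\qquad u(\cdot,0)=u_0\qquad\text{in }\mathbb R^N. \tag{1}
$$

Write $r=|x|$ and $n=N-2$. The singular steady state is $U(r)=2n/r^2$. We assume

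$$
u_0\in C[0,\infty),\qquad 0\le u_0(r)\le U(r)\quad\text{for } r>0. \tag{2}
$$

As in [NS], the solution is the one given by the following known result ([W, Proposition 1.1 and Theorem 1.2]; it is stated in this form in [CW, Proposition 1.1]).

**Existence.** *If $N\ge3$ and (2) holds, then (1) has a global radial classical solution, smooth for $t>0$, with $u\ge0$ continuous and bounded on $\mathbb R^N\times[0,\tau]$ for every $\tau$. The function $u$ is unique in this class, and*

$$
r^{-n}\int_0^r s^{N-1}u(s,t)\,ds\le 2\qquad (r>0,\ t\ge 0). \tag{3}
$$

This is the only result we quote. The remark in Section 5 shows that local existence would be enough.

From now on let $N\ge10$, and put

$$
\lambda=\frac{n-\sqrt{n(n-8)}}2,\qquad \mu=\frac{n+\sqrt{n(n-8)}}2,\qquad
g(r)=\begin{cases}r^{-\lambda},&N\ge11,\\ r^{-\lambda}\log r,&N=10.\end{cases}
$$

Then $\lambda+\mu=n$ and $\lambda\mu=2n$, so $\lambda>2$. If $N=10$ then $\lambda=\mu=4$. If $N\ge11$ then $\mu-\lambda\ge3$.

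**Theorem** (Naito–Senba [NS, Theorems 1.2 and 1.3]). *Let $N\ge10$ and assume (2).*

1. *If $\displaystyle\lim_{r\to\infty}\frac{r^2(U(r)-u_0(r))}{g(r)}=0$, then $\|u(\cdot,t)\|_\infty\to\infty$ as $t\to\infty$.*
2. *If $\displaystyle\liminf_{r\to\infty}\frac{r^2(U(r)-u_0(r))}{g(r)}>0$, then $\sup_{t>0}\|u(\cdot,t)\|_\infty<\infty$.*

In [NS] both inequalities in (2) are assumed to be strict. We do not need this.

### Previous work

Senba [S1, S2] constructed unbounded global solutions for $N\ge11$. Colasuonno and Winkler [CW] proved, by a weighted energy method, that blow-up in infinite time occurs for $N\ge10$ if $U-u_0=O(r^{-2-\theta})$ with $\theta>\mu$. They also proved that all solutions with data (2) are bounded if $3\le N\le9$. Related results for the supercritical semilinear heat equation go back to Poláčik and Yanagida [PY].

The sharp theorem above is due to Naito and Senba, and theirs is the only proof I know. It uses:

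- the regular steady states and their ordering, obtained from the Liouville equation;
- a two-term expansion of these states at infinity, whose second coefficient is shown to be nonzero by fixed-point and Sturm comparison arguments;
- subsolutions built from these states and placed under a monotone minorant of the data;
- results of [N] on solutions that are monotone in time and on their stationary limits;
- interior parabolic gradient estimates, to pass from the mass to the density.

### What is new

The contribution of this paper is a proof that uses none of these five ingredients. In particular, the steady-state expansion [NS, Proposition 1.1] is neither used nor reproved. There are three main points.

- Part 1 follows from a single barrier, a slowly varying combination of $g$ and $r^{-\mu}$.
- In part 2, the decay hypothesis is needed only to keep (3) uniformly strict at one radius. An explicit barrier does this.
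- The density is controlled by the mass through the pointwise inequality (11), which follows from two exact identities.

The reduction to a scalar equation for the mass is classical [JL], as are rational barriers for that equation. The mass deficit relative to $U$ is used in [CW]. The order of the steps in Section 4 (a local gap, then a bound in a ball, then a maximum principle for the density) follows the outline used in [CW] for $3\le N\le9$.

## 2. The mass deficit and comparison

### The equation

Define

$$
w(r,t)=r^{-N}\int_0^r s^{N-1}u(s,t)\,ds=\int_0^1s^{N-1}u(rs,t)\,ds,\qquad m=r^2w,\qquad z=2-m.
$$

These functions are continuous for $r,t\ge0$ and smooth for $r,t>0$. We have $0\le Nw\le\|u(\cdot,t)\|_\infty$ and $Nw(0,t)=u(0,t)$. By (3), $0\le z\le2$.

We use the operators

$$
D=r\partial_r,\qquad \Lambda=D+n,\qquad L=D^2+nD+2n=(D+\lambda)(D+\mu).
$$

Note that $\Lambda f\ge0$ exactly when $r^nf$ is nondecreasing in $r$. Differentiating the definition of $w$ gives

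$$
u=Nw+rw_r,\qquad\text{or equivalently}\qquad r^2u=2n-\Lambda z. \tag{4}
$$

Since $v_r=-m/r$, integrating the first equation of (1) over a ball gives

$$
m_t=ru_r+mu. \tag{5}
$$

Hence $-r^2z_t=(D-z)(r^2u)=(D-z)(2n-\Lambda z)$. That is,

$$
E[z]=0,\qquad\text{where}\quad E[f]:=r^2f_t-Lf+f\Lambda f. \tag{6}
$$

### The initial deficit

The function $z_0=z(\cdot,0)$ satisfies $z_0(0)=2$ and

$$
z_0(r)=r^{-n}\int_0^r s^{n+1}\big(U(s)-u_0(s)\big)\,ds>0\qquad(r>0), \tag{7}
$$

because the integrand is nonnegative, and is positive near $s=0$. As $r\to\infty$ we have $\int_1^r s^{n-1}g(s)\,ds\sim r^ng(r)/\mu\to\infty$. So the hypotheses of the theorem give

$$
\begin{aligned}
&\text{in part 1:}&& z_0(r)=o(g(r))\ \text{ as } r\to\infty;\\
&\text{in part 2:}&& z_0\ge c_0\,g\ \text{ on }[1,\infty)\ \text{ for some }c_0>0.
\end{aligned}\tag{8}
$$

### The maximum principle

Let $I=(a,b)$ with $0\le a<b\le\infty$. The *parabolic boundary* of $I\times(0,\infty)$ consists of the points where $t=0$ or $r$ is a finite endpoint of $I$. In the next two standard lemmas, $h$ and $Z$ are continuous on $\bar I\times[0,\infty)$ and smooth in $I\times(0,\infty)$.

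**Lemma 1.** *Suppose that $h\le0$ on the parabolic boundary, and that*

$$
h_t\le h_{rr}+\frac{\beta}{r}h_r+\gamma h
$$

*at all points of $I\times(0,\infty)$ where $h>0$. Suppose also that for each $\tau>0$ there is $C>0$ such that $h,\beta\le C(1+r^2)$ and $\gamma\le C$ on $I\times(0,\tau]$. Then $h\le0$.*

*Proof.* Fix $\tau$ and let $\Psi=e^{(13+5C)t}(1+r^2)^2$. On $I\times(0,\tau]$,

$$
\Psi_{rr}+\frac\beta r\Psi_r+\gamma\Psi\le(12+4C+C)\Psi<\Psi_t .
$$

If $h$ is positive somewhere in $I\times(0,\tau]$, then $h/\Psi$ attains a positive maximum $\theta$ in that set. At the maximum point,

$$
h=\theta\Psi,\qquad h_r=\theta\Psi_r,\qquad h_{rr}\le\theta\Psi_{rr},\qquad h_t\ge\theta\Psi_t.
$$

This contradicts the inequality assumed for $h$. ∎

**Lemma 2.** *Let $Z$ be bounded, with $\Lambda Z\ge0$.*

- *If $E[Z]\ge0$, and $z\le Z$ on the parabolic boundary, then $z\le Z$ in $I\times(0,\infty)$.*
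- *If $E[Z]\le0$, and $z\ge Z$ on the parabolic boundary, then $z\ge Z$ in $I\times(0,\infty)$.*

*Proof.* Let $h=z-Z$. Since $z\Lambda z-Z\Lambda Z=z\Lambda h+h\Lambda Z$, we have

$$
\frac{E[z]-E[Z]}{r^2}=h_t-h_{rr}-\frac{n-1+r^2w}{r}\,h_r-\Big(nw-\frac{\Lambda Z}{r^2}\Big)h .
$$

The function $w$ is bounded on bounded time intervals, and $\Lambda Z\geq 0$. So Lemma 1 applies to $h$ in the first case and to $-h$ in the second. ∎

## 3. Proof of part 1: blow-up in infinite time

Fix $\delta,\varepsilon>0$. We work on $I=(\delta,\infty)$ and write $\rho=r/\delta\ge1$, so that $D=\rho\,\partial_\rho$. For both $N=10$ and $N\ge11$, the functions $g(\rho)$ and $\rho^{-\mu}$ are bounded, nonnegative and annihilated by $L$. Moreover,

$$
\Lambda g\ge0,\qquad \Lambda\rho^{-\mu}=\lambda\rho^{-\mu},\qquad \rho^{-\mu}=o(g(\rho))\ \text{ as }\rho\to\infty .
$$

Since $g(\rho)/g(r)\to\delta^\lambda$, (8) gives $K>0$ such that $z_0(r)\le\varepsilon g(\rho)+K\rho^{-\mu}$ for all $r\ge\delta$. For $\kappa>0$ set

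$$
Z(r,t)=(2-e^{-\kappa t})\,\varepsilon g(\rho)+(2+Ke^{-\kappa t})\,\rho^{-\mu}.
$$

Then $Z(\cdot,0)\ge z_0$ and $Z(\delta,t)\ge2\ge z(\delta,t)$. Also $LZ=0$, $Z\ge2\rho^{-\mu}$ and $\Lambda Z\ge2\lambda\rho^{-\mu}$. Therefore

$$
E[Z]\ \ge\ \kappa e^{-\kappa t}r^2\big(\varepsilon g(\rho)-K\rho^{-\mu}\big)+4\lambda\rho^{-2\mu}.
$$

Choose $R\ge1$ so that the bracket is nonnegative for $\rho\ge R$. For $1\le\rho\le R$, the right side is at least $-\kappa\delta^2K+4\lambda R^{-2\mu}$. So $E[Z]\ge0$ everywhere if $\kappa$ is small enough.

Lemma 2 now gives $z\le Z$. Hence

$$
\limsup_{t\to\infty}z(r,t)\le2\varepsilon g(r/\delta)+2(\delta/r)^{\mu}\qquad(r>\delta).
$$

Let $\varepsilon\to0$ and then $\delta\to0$. We find that $z(r,t)\to0$ as $t\to\infty$ for every $r>0$. Consequently

$$
\liminf_{t\to\infty}\|u(\cdot,t)\|_\infty\ \ge\ \lim_{t\to\infty}Nw(r,t)=\frac{2N}{r^2}.
$$

Letting $r\to0$ proves part 1. ∎

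## 4. Proof of part 2: boundedness

### Step 1. The deficit at $r=2$ stays away from zero

For $r\ge1$ let

$$
\varphi(r)=\begin{cases}r^{-\lambda}\,(1-1/r),&N\ge11,\\ r^{-\lambda}\,(\log r-1+1/r),&N=10.\end{cases}
$$

In each case the factor in parentheses vanishes at $r=1$ and is strictly increasing. It follows that $\varphi(1)=0<\varphi(2)$ and $\Lambda\varphi\ge0$. Also $0\le\varphi\le g$.

We have $Lg=0$ and $Lr^{-\lambda-1}=(1-\mu+\lambda)r^{-\lambda-1}$. Thus $L\varphi=(\mu-\lambda-1)r^{-\lambda-1}$ if $N\ge11$, and $L\varphi=r^{-\lambda-1}$ if $N=10$. In both cases

$$
L\varphi\ge r^{-\lambda-1}.
$$

Since $\varphi\Lambda\varphi=O(g^2)$ at infinity and $\lambda>2$, there is $C>0$ with $\varphi\Lambda\varphi\le Cr^{-\lambda-1}$ on $[1,\infty)$. With $c=\min\{c_0,1/C\}$ we get

$$
E[c\varphi]=-cL\varphi+c^2\varphi\Lambda\varphi\le0 .
$$

By (8), $c\varphi\le z_0$, and clearly $c\varphi(1)=0\le z(1,t)$. Lemma 2 on $(1,\infty)$ gives

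$$
z(2,t)\ge\eta:=c\varphi(2)>0\qquad\text{for all }t\ge0. \tag{9}
$$

### Step 2. The function $w$ is bounded

For $A>0$ let $Z(r)=2/(1+Ar^2)$. Then $DZ=-Z(2-Z)$, and so

$$
\Lambda Z=Z(n-2+Z)\ge0,\qquad E[Z]=-Z(2-Z)^2\le0 .
$$

At $r=0$ we have $Z=z=2$. For $r>0$, the inequality $Z\le z$ is equivalent to $w\le Az$.

If $A$ is large, the latter holds for $t=0$ and $0<r\le2$, because $z_0$ is positive and continuous on $[0,2]$. If also $A\ge1/(2\eta)$, it holds at $r=2$ for all $t$, by (9) and $w(2,t)\le1/2$.

Lemma 2 on $(0,2)$ therefore gives $w\le Az\le2A$ for $r\le2$. For $r\ge2$ we have $w\le2/r^2\le1/2$. Hence

$$
w\le\max\{2A,\,1/2\}\qquad\text{for all } r,t\ge0. \tag{10}
$$

### Step 3. The density is bounded

We claim that every solution with data (2) satisfies

$$
u\le B\,(w+z),\qquad\text{where } B=\max\{N,\|u_0\|_\infty\}. \tag{11}
$$

Since $z\le2$, (10) and (11) prove part 2.

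To prove (11), introduce the linear operator

$$
Qf=f_t-f_{rr}-\frac{N-1+m}{r}f_r-uf .
$$

Equation (1) says that $Qu=0$. By (4) and (5) for $w$, and by (6) for $z$,

$$
w_t=w_{rr}+\frac{N+1}{r}w_r+uw,\qquad z_t=z_{rr}+\frac{N-3+m}{r}z_r+nwz .
$$

By (4), $rw_r=u-Nw$ and $-z_r/r=u-nw$. Using $m+z=2$, we obtain the identities

$$
Qw=\frac{z}{r^2}\,(u-Nw),\qquad Qz=m\,(u-nw).
$$

Let $h=u-B(w+z)$. Wherever $h>0$ we have $u>Nw\ge nw$. At such points $Qw\ge0$ and $Qz\ge0$, so $Qh\le0$.

It remains to check the parabolic boundary of $(0,\infty)\times(0,\infty)$. At $r=0$ we have $u=Nw$, so $h\le0$. For $t=0$, note that

$$
w+z=r^{-2}m+z\ge2\min\{1,r^{-2}\},\qquad u_0\le\min\{\|u_0\|_\infty,\,2nr^{-2}\}\le2B\min\{1,r^{-2}\}.
$$

So $h(\cdot,0)\le0$. Lemma 1, with $\beta=N-1+m$ and $\gamma=u$, gives $h\le0$. This proves (11) and completes the proof of the theorem. ∎

## 5. Remark: local existence is enough

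This section is not needed for the theorem. It shows that the same lemmas also give global existence and (3).

Let $u$ be the local classical solution on its maximal interval $[0,T)$ ([N, Appendix A], [W, Proposition 1.1]). It is bounded on $\mathbb R^N\times[0,\tau]$ for each $\tau<T$, and it is unbounded if $T<\infty$. The proofs of Lemmas 1 and 2 do not use (3), and they apply on $[0,T)$. Taking $Z=0$ on $(0,\infty)$ gives $z\ge0$, which is (3).

Now let $\psi=r^{-n}(1-1/r)^2$ for $r\ge1$, and let $c=z_0(1)>0$. By (7), $z_0\ge c\psi$. We have $\psi(1)=0$ and $0\le\Lambda\psi\le1$. Since $L\psi(1)=2>0$ and $L\psi=O(r^{-n})$ at infinity, there is $C>0$ with $L\psi\ge-C\psi$ on $[1,\infty)$. So $Z=ce^{-(C+c)t}\psi$ satisfies $E[Z]\le0$, and Lemma 2 gives

$$
z(2,t)\ge ce^{-(C+c)t}\psi(2).
$$

If $T$ were finite, $z(2,t)$ would be bounded away from zero on $[0,T)$. Steps 2 and 3 would then bound $u$ on $\mathbb R^N\times[0,T)$, a contradiction. Hence $T=\infty$.
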